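\documentclass[12pt,leqno]{memo-l}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{chapter}

\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HH}{\operatorname H}
\newcommand{\MM}{\operatorname M}

\begin{document}
\frontmatter
\title[Long Segments]{On the Hilbert Transform along Vector Fields without a Restriction on Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a unit vector field $v$ on the plane, consider
\[
\HH_{v,\epsilon}f(x)=\mathrm{p.v.}\int_{-\epsilon}^{\epsilon}f(x-yv(x))\,\frac{dy}y .
\]
Stein's conjecture, proved in 2026, bounds this operator when $\epsilon\Lip(v)$ is small. We remove the restriction on $\epsilon$ for the fields of class $C^{1+\eta}$ considered by Lacey and Li. If $\Lambda\ge2$ bounds the $C^{1+\eta}$ norm of $v$ at scale $\epsilon$, then for each $\gamma>1$,
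\[
|\{|\HH_{v,\epsilon}f|>1\}|\lesssim(\log\Lambda)\int|f|^2\log^\gamma(e+|f|).
\]
The factor $\log\Lambda$ is optimal, and the inequality is false for $\gamma=1$. If $\nabla v$ only has modulus of continuity $\log^{-\beta}(1/r)$, then estimates at all lengths hold for $L^p$ functions precisely when $p>2+1/\beta$. The same results hold for Zygmund's maximal function. As a consequence we obtain estimates for fields in $W^{1+\eta,1}$, which need not be continuous.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface}

The conjectures of Zygmund and Stein attach to each point $x$ of the plane a segment in the direction $v(x)$, and require its length to be small compared with $1/\Lip(v)$. This requirement keeps nearby segments from crossing. Longer segments can pass through a common focus, and they can also form a Besicovitch set. Both conjectures are now theorems, and it is natural to ask what remains of them when the length is arbitrary.

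The answer depends on the modulus of continuity of $\nabla v$, which has no role for short segments. If $\nabla v$ is merely continuous, then no $L^p$ estimate with $p<\infty$ survives. If it is H\"older continuous, then the weak $L^2$ inequality survives up to logarithms, and we determine these logarithms. Between the two cases there is a critical exponent, which we also determine.

Chapter 1 states the results. Chapter 2 contains the examples that show them to be sharp. The last three chapters prove the inequalities.

\mainmatter

\chapter{Overview of the Results}

Let $v$ map $\R^2$ to the unit circle. For a Schwartz function $f$ we study $\HH_{v,\epsilon}f$ and
\[
\MM_{v,\epsilon}f(x)=\sup_{0<t\le\epsilon}\frac1{2t}\int_{-t}^t|f(x-yv(x))|\,dy .
\]
Lacey and Li \cite[Theorem 1.18]{LL} bounded $\HH_{v,\epsilon}$ on $L^2$ by a multiple of $(1+\log\|v\|_{C^{1+\eta}})^2$, under two hypotheses. The first is that their Lipschitz Kakeya maximal function obeys an estimate below $L^2$. The second is that $\epsilon$ is of the order of $1/\|v\|_{C^{1+\eta}}$. The first hypothesis has since been removed, together with the extra smoothness.

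\begin{theorem}[\cite{OA} for $\HH$, \cite{Z} for $\MM$]\label{t.short}
There is an absolute constant $0<a_*<1/2$ such that, if $\epsilon\Lip(v)\le a_*$, then
\[
\|\HH_{v,\epsilon}f\|_2+\|\MM_{v,\epsilon}f\|_2\lesssim\|f\|_2 .
\]
\end{theorem}

In \cite{Z} the $L^2$ theory is carried up to the threshold $\epsilon\Lip(v)=1$, which is sharp for $L^2$. Our principal result goes past this threshold and removes the second hypothesis. Write $[\,\cdot\,]_\eta$ for the H\"older seminorm, and set
\[
\Psi_\gamma(t)=t^2\log^\gamma(e+t),\qquad \epsilon_0=\min(\epsilon,a_*/\Lip(v)).
\]

\begin{theorem}\label{t.main}
Let $0<\eta\le1$ and $\gamma>1$. Let $\epsilon>0$ be arbitrary, and suppose that
\[
\Lambda=2+\epsilon\|\nabla v\|_\infty+\epsilon^{1+\eta}[\nabla v]_\eta
\]
is finite. Then for all $\lambda>0$,
\begin{equation}\label{e.main}
|\{|\HH_{v,\epsilon}f|>\lambda\}|+|\{\MM_{v,\epsilon}f>\lambda\}|
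\lesssim_{\eta,\gamma}(\log\Lambda)\int\Psi_\gamma(|f|/\lambda).
\end{equation}
For $2<p<\infty$ we also have
\begin{align}
\label{e.Mp}\|\MM_{v,\epsilon}f\|_p&\lesssim_{\eta,p}(\log\Lambda)^{1/p}\|f\|_p,\\
\label{e.Hp}\|\HH_{v,\epsilon}f-\HH_{v,\epsilon_0}f\|_p&\lesssim_{\eta,p}(\log\Lambda)^{1-1/p}\|f\|_p .
\end{align}
\end{theorem}

H\"older continuity can be weakened at the cost of a larger exponent. For $\beta>0$, consider the condition
\begin{equation}\label{e.log}
|\nabla v(x)-\nabla v(x')|\le B\log^{-\beta}\bigl(e+|x-x'|^{-1}\bigr).
\end{equation}

\begin{theorem}\label{t.log}
Suppose that $v$ is Lipschitz and satisfies \eqref{e.log}. Let $\epsilon>0$ and $2+1/\beta<p<\infty$. Then $\MM_{v,\epsilon}$ and $\HH_{v,\epsilon}-\HH_{v,\epsilon_0}$ are bounded on $L^p$. In particular,
\[
|\{|\HH_{v,\epsilon}f|>\lambda\}|\le C\bigl(\lambda^{-2}\|f\|_2^2+\lambda^{-p}\|f\|_p^p\bigr),
\]
where $C$ depends only on $p$, $\beta$, $B$, $\epsilon$ and $\Lip(v)$.
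\end{theorem}

The next theorem shows that the dependence on $\Lambda$ in \eqref{e.main} and \eqref{e.Mp} is optimal. So are the range of $\gamma$ in Theorem~\ref{t.main} and the range of $p$ in Theorem~\ref{t.log}.

\begin{theorem}\label{t.sharp}
For each large $\Lambda_0$ there are a smooth field $v$ and a length $\epsilon$, with $\Lambda\le\Lambda_0$, and a set $F$ with $|F|\lesssim1/\log\Lambda_0$, such that
\[
|\HH_{v,\epsilon}\mathbf 1_F|\gtrsim1\quad\text{and}\quad\MM_{v,\epsilon}\mathbf 1_F\gtrsim1
\quad\text{on a set of measure }\gtrsim1 .
\]
Moreover, let $K>1$. There are $v$ and $\epsilon$ with $\epsilon\Lip(v)\le K$, and a compactly supported $f\ge0$, such that $|\HH_{v,\epsilon}f|=\MM_{v,\epsilon}f=\infty$ on a set of positive measure. Any one of the following can be arranged.
\begin{enumerate}
\item[(a)] The field $v$ is smooth, and $\Psi_1(f)$ is integrable.
\item[(b)] The field $v$ satisfies \eqref{e.log} for a given $\beta>0$, and $f\in L^{2+1/\beta}$.
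\item[(c)] The field $v$ is of class $C^1$, and $f\in L^p$ for all $p<\infty$.
\end{enumerate}
\end{theorem}

Since the dependence on $\Lambda$ is logarithmic, the $1+\eta$ derivatives can be measured in $L^1$ instead of $L^\infty$. This admits discontinuous fields such as $x/|x|$. By part (c) above, the statement is false for $\eta=0$.

\begin{corollary}\label{c.sobolev}
Let $v\in W^{1+\eta,1}_{\mathrm{loc}}$ with $0<\eta<1$. Let $\epsilon>0$ and $\gamma>1$, and let $\Omega$ be a disc. With $I=\int\Psi_\gamma(|f|/\lambda)$, we have
\[
|\{x\in\Omega:|\HH_{v,\epsilon}f(x)|+\MM_{v,\epsilon}f(x)>\lambda\}|\le C\,I\log^2(e+1/I),
\]
where $C$ is independent of $f$ and $\lambda$.
\end{corollary}

Two limitations should be stated. We use Theorem~\ref{t.short} for the lengths below $\epsilon_0$, and do not reprove it. Thus, in the stated ranges of $p$, we show that $\HH_{v,\epsilon}$ is bounded on $L^p$ if and only if $\HH_{v,\epsilon_0}$ is, but we do not prove the latter bound. Also, we do not claim that the exponent in \eqref{e.Hp} is optimal. Our example gives only the lower bound $1/p$ for it.

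\medskip

Before Theorem~\ref{t.short}, real analytic fields were treated by Bourgain \cite{Bo} and by Stein and Street \cite{SS}. Fields of one variable were treated by Bateman and Thiele \cite{BT}, and fields constant on Lipschitz curves by Guo \cite{Gu}. Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} reduced Stein's conjecture to one frequency band. See \cite{DP} for a survey.

Lacey and Li remark in \cite{LL} that Besicovitch constructions force a restriction on the length for Lipschitz fields. Our examples quantify this remark, and rest on the Perron tree in the form used by Keich \cite{Ke}. The $TT^*$ argument of Chapter 3 is a weighted form of C\'ordoba's \cite{Co}. Apart from Theorem~\ref{t.short}, we quote Str\"omberg's maximal theorem \cite{Str} and the single annulus theorem of Lacey and Li \cite{LL1}. Logarithmic bounds for singular integrals along finitely many directions are found in Demeter \cite{De}. The use of $1+\eta$ derivatives to separate frequency bands goes back to \cite{LL}.

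Throughout, $\chi$ is a smooth even function on $\R$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. We put $\rho(t)=\chi(t)-\chi(2t)$. Points of the plane are written $x=(a,b)$.

\chapter[Sharpness]{Besicovitch Sets and the Sharpness of the Estimates}

We prove Theorem~\ref{t.sharp}.

\section*{A Perron Tree with Bounded Slope}

\begin{lemma}\label{l.perron}
For $N\ge2$ there are a smooth function $\psi_N$ of period one and a compact set $E_N\subset[0,1]$ such that
\[
|E_N|\ge\tfrac14,\qquad|\psi_N|+|\psi_N'|\lesssim1,\qquad|\psi_N''|\lesssim N2^N .
\]
For each $\tau\in[0,1]$, the set $\{\tau c-\psi_N(c):c\in E_N\}$ is covered by at most $2^N$ intervals of total length $\lesssim1/N$.
\end{lemma}

\begin{proof}
Start from $[0,1]$, and at each of $N$ steps remove the open middle proportion $1/N$ of every remaining interval. The intervals of generation $n$ have length $r_n=2^{-n}(1-1/N)^n$. Let $E_N$ be the union of those of generation $N$.

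Put $\sigma_n=n/N$. Set $\psi_N(0)=0$, and $\psi_N'=1$ on $E_N$. On the gap removed from an interval of generation $n$, let $\psi_N'$ be $1$ minus a multiple of a rescaled fixed bump function, chosen so that the mean of $\psi_N'$ on the gap is $\sigma_{n+1}-1$. We have
\[
(1-1/N)\sigma_{n+1}+(\sigma_{n+1}-1)/N=\sigma_n .
\]
By downward induction, $\psi_N'$ has mean $\sigma_n$ on each interval of generation $n$. In particular $\psi_N$ extends periodically. Every gap has length $\gtrsim2^{-N}/N$, which gives the bound on $\psi_N''$.

The function $\tau c-\psi_N(c)$ has increment $(\tau-\sigma_n)r_n$ across an interval of generation $n$. Each child shares an endpoint with its parent. Choose $m$ with $|\tau-\sigma_m|\le1/N$. On the part of $E_N$ in one interval of generation $m$, the oscillation of the function is then
\[
\lesssim\sum_{n=m}^N|\tau-\sigma_n|r_n\lesssim2^{-m}/N .
\]
There are $2^m$ such intervals.
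\end{proof}

\section*{From Lines to Vector Fields}

Let $\vartheta>0$ be small, and let $\psi\in C^1(\R)$ satisfy $|\psi|+|\psi'|\le\vartheta$. Fix a smooth compactly supported $\varphi_0$ with $\varphi_0(c)=c$ on $[0,1]$ and $|\varphi_0'|\le1$. Put $\varphi=\varphi_0+\psi$.

For $|a|\le2\vartheta$ the map $c\mapsto c-a\varphi(c)$ is bi-Lipschitz on $\R$. We can therefore define $U$ by $U(a,c-a\varphi(c))=-\varphi(c)$. At this point,
\[
\nabla U=-\frac{\varphi'(c)}{1-a\varphi'(c)}\,\bigl(\varphi(c),1\bigr).
\]
Set
\[
u(a,b)=\vartheta^2\chi(a/\vartheta)U(a,b/\vartheta^2),\qquad
v=\frac{(1,u)}{\sqrt{1+u^2}},\qquad\epsilon=1+10\vartheta .
\]
Then $\epsilon\Lip(v)\le1+O(\vartheta)$, which is at most $K$ for small $\vartheta$. If $\psi'$ has a concave modulus of continuity $\omega(r)$, then $\nabla v$ has modulus $C_\vartheta(\omega(r)+r)$.

Let $g\ge0$ be supported in $\{(t,y):|t-1|\le3\vartheta\}$, and put $f(t,y)=g(t,y/\vartheta^2)$. Take $|a|\le\vartheta$ and $x=(a,\vartheta^2(c-a\varphi(c)))$. The line through $x$ in the direction $v(x)$ is $t\mapsto(t,\vartheta^2(c-t\varphi(c)))$. It meets the support of $f$ on only one side of $x$, at distances between $1/2$ and $\epsilon$. Hence
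\begin{equation}\label{e.line}
\min\bigl(|\HH_{v,\epsilon}f(x)|,\MM_{v,\epsilon}f(x)\bigr)\gtrsim\int g(t,c-t\varphi(c))\,dt .
\end{equation}
A set of values of $c$ of measure $\mu$ gives a set of points $x$ of measure $\simeq\vartheta^3\mu$.

\section*{The Examples}

\subsection*{The factor $\log\Lambda$}
Fix $\vartheta$, and take $\psi=s\psi_N$ with $s$ a small constant. Then $\Lambda\lesssim4^N$. If $1/t=1+s\tau$ and $c\in[0,1]$, then
\[
c-t\varphi(c)=ts(\tau c-\psi_N(c)).
\]
By Lemma~\ref{l.perron}, the points $(t,c-t\varphi(c))$ with $\tau\in[0,1]$ and $c\in E_N$ form a set of measure $\lesssim1/N$. Let $g$ be its indicator. The right side of \eqref{e.line} is $\gtrsim1$ for $c\in E_N$. Take $N$ to be a small multiple of $\log\Lambda_0$.

\subsection*{Part (a)}
Take $\psi=0$. All the lines with $c\in[0,1]$ pass through $(1,0)$. Let $r$ be the distance to that point, and for small $r$ put
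\[
g=\bigl(r\log(1/r)\log\log(1/r)\bigr)^{-1},
\]
with $g=0$ elsewhere. Then $\Psi_1(g)$ is integrable, and each of the line integrals is infinite.

\subsection*{Parts (b) and (c)}
Put $N_i=10^i$ and $h_i=8^{-N_i}$. Let $s_i=N_i^{-\beta}$ for (b), and $s_i=i^{-2}$ for (c). With $i_0$ large, define
\[
\psi(c)=\sum_{i\ge i_0}s_ih_i\psi_{N_i}(c/h_i).
\]
Then $\psi\in C^1$, $|\psi|+|\psi'|\le\vartheta$, and
\[
|\psi'(c+r)-\psi'(c)|\lesssim\sum_i\min(s_i,32^{N_i}r).
\]
In case (b), split the sum at $N_i=\frac1{10}\log_2(1/r)$. For small $r$ this gives the bound $r^{1/2}+\log^{-\beta}(1/r)$, so $v$ satisfies \eqref{e.log}.

Fix $i$, and let $E^i$ consist of the $c\in[0,1]$ with $c/h_i\in E_{N_i}+\mathbb Z$. Divide $[0,1]$ into intervals $I$ of length $h_i$. The terms of $\psi$ with index below $i$ have total second derivative $\lesssim2^{N_i/2}$. Those with index above $i$ have total size $\lesssim h_{i+1}$. Therefore, on $I$,
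\[
\psi(c)=\text{constant}+\alpha_Ic+s_ih_i\bigl(\psi_{N_i}(c/h_i)+O(2^{-N_i}/N_i)\bigr),
\]
where $|\alpha_I|\le\vartheta$.

Consider the $t$ with $1/t=1+\alpha_I+s_i\tau$ for some $\tau\in[0,1]$. They form an interval of length $\simeq s_i$, on which $|t-1|\le2\vartheta$. For each such $t$, Lemma~\ref{l.perron} gives
\[
|\{c-t\varphi(c):c\in E^i\cap I\}|\lesssim s_ih_i/N_i .
\]
Taking the union over $t$ and $I$, we obtain a compact set $F_i$ such that
\[
|F_i|\lesssim s_i^2/N_i,\qquad
\int\mathbf 1_{F_i}(t,c-t\varphi(c))\,dt\gtrsim s_i\quad(c\in E^i).
\]

Let $g=\sum_i(is_i)^{-1}\mathbf 1_{F_i}$. In case (b) the coefficients grow geometrically. So for $p=2+1/\beta$,
\[
\|g\|_p^p\lesssim\sum_ii^{-p}s_i^{2-p}/N_i=\sum_ii^{-p}<\infty .
\]
In case (c), $\|g\|_p\lesssim\sum_iiN_i^{-1/p}<\infty$ for every finite $p$.

The right side of \eqref{e.line} is $\gtrsim\sum_ii^{-1}\mathbf 1_{E^i}(c)$. Since $|E^i|\ge1/4$, the partial sum up to $n$ is at least $\frac18\sum_{i=i_0}^ni^{-1}$ on a set of measure at least $1/8$. The series thus diverges on a set of positive measure, and Theorem~\ref{t.sharp} is proved.

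\medskip

The compact sets above can be replaced by slightly larger open sets. Each $g$ is then an increasing limit of nonnegative test functions. By \eqref{e.line} and monotone convergence, the examples apply equally to inequalities stated for Schwartz functions.

\chapter[The Maximal Function]{The Maximal Function on Long Segments}

\section*{Definitions and the Principal Lemma}

By dilation we take $\epsilon=1$. By rotation through right angles, it suffices to estimate the operators on the set $X=\{v_1\ge|v_2|\}$. Fix $\Theta\in C_c^\infty(\R^2)$ with $|\Theta|\le2$, such that $\Theta(e)=e_2/e_1$ for unit vectors with $e_1\ge|e_2|$. Put $u=\Theta\circ v$ and $u'=\partial_bu$.

Let $L$ be a power of two with $1/\epsilon_0\le L\lesssim1/\epsilon_0$ and $|u'|\le L$. Let $\omega$ be nondecreasing, with
\[
|u'(a,b)-u'(a,b')|\le\omega(|b-b'|).
\]
Under \eqref{e.log} we can take $\omega(r)=C\log^{-\beta}(e+1/r)$.

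For a real kernel $m$, define
\[
T_mf(x)=\int f(a+t,b+tu(x))\,m(x,t)\,dt .
\]
Put $h_0=1/(4L)$, and let $\mathcal L$ be the set of powers of two in $[h_0,2]$. Then $\sum_{\ell\in\mathcal L}\rho(t/\ell)=1$ for $h_0\le|t|\le2$. Let $A_\ell$ be the operator with kernel $\ell^{-1}\rho(t/\ell)$, and set
\[
\mathcal Mf=\max_{\ell\in\mathcal L}A_\ell|f|,\qquad K_0(t)=\frac{\chi(t)-\chi(t/h_0)}t .
\]
The substitution $t=-yv_1(x)$ shows that, on $X$,
\begin{equation}\label{e.reduce}
\begin{aligned}
\MM_{v,1}f&\lesssim\MM_{v,\epsilon_0}f+\mathcal Mf,\\
|\HH_{v,1}f-\HH_{v,\epsilon_0}f|&\lesssim|T_{K_0}f|+\mathcal Mf .
\end{aligned}
\end{equation}
For the second line, note that the two kernels differ only where $|t|\simeq h_0$ or $|t|\simeq1$.

The map $b\mapsto b+tu(a,b)$ has derivative
\[
D(x,t)=1+tu'(x).
\]
It vanishes for at most one $t$, where the line through $x$ meets its neighbors. We have
\begin{equation}\label{e.sub}
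|\{t:|t|\le2\ell,\ |D(x,t)|\le s\}|\lesssim s\ell .
\end{equation}
This is trivial for $s>1/2$. For $s\le1/2$ the set is empty unless $|u'(x)|\ge1/(4\ell)$, and its length is at most $2s/|u'(x)|$.

Let $P_w$ be the Fourier multiplier $\chi(w\xi_2)$. It acts in the variable $b$ alone. The next Lemma says how much the kernel must be damped near $D=0$ in order to obtain an $L^2$ bound. We apply it only to bounded continuous functions in $L^2$.

\begin{lemma}\label{l.schur}
Let $W:[0,\infty)\to[0,1]$ be nondecreasing, and let $0<\ell\le2$. Suppose that
\[
|m(x,t)|\le\ell^{-1}W(|D(x,t)|)\,\mathbf 1_{|t|\le2\ell}.
\]
Put
\[
I_1=\sup_x\frac1\ell\int_{-2\ell}^{2\ell}\frac{W(2|D|)^2}{|D|}\,dt,\qquad
I_2(r)=\int_0^rW(12\omega(y))^2\,\frac{dy}y .
\]
Then
\begin{equation}\label{e.schur1}
\|T_m\|_{2\to2}^2\lesssim I_1+I_2(32).
\end{equation}
If $m$ is of class $C^1$ in $t$, then for all $r,w_0>0$,
\begin{equation}\label{e.schur2}
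\|T_m(1-P_{w_0})\|_{2\to2}^2\lesssim I_1+I_2(r)+(1+\ell^2\|\partial_tm\|_\infty)\frac{w_0}r .
\end{equation}
\end{lemma}

The proof is given at the end of the chapter. We write $A_\ell^W$ for the operator with kernel $\ell^{-1}\rho(t/\ell)W(|D|)$.

\section*{The Proof of Theorem~\ref{t.log}}

Choose $\alpha$ with $1/\beta<2\alpha<p-2$, and take $W(s)=\min(1,s^\alpha)$. Then $I_1\lesssim1$ by \eqref{e.sub}. Also $I_2(32)<\infty$, because $2\alpha\beta>1$. So $A_\ell^W$ is bounded on $L^2$. By H\"older's inequality,
\[
A_\ell|f|\le\bigl(A_\ell^W|f|^{p/2}\bigr)^{2/p}
\Bigl(\frac1\ell\int_{-2\ell}^{2\ell}W(|D|)^{-2/(p-2)}\,dt\Bigr)^{1-2/p}.
\]
The last factor is bounded, by \eqref{e.sub} and $2\alpha<p-2$. Thus each $A_\ell$ is bounded on $L^p$.

The set $\mathcal L$ is finite, and $|T_{K_0}f|\lesssim\sum_{\ell\in\mathcal L}A_\ell|f|$. The Theorem follows from \eqref{e.reduce} and Theorem~\ref{t.short}. Here $\MM_{v,\epsilon_0}$ is bounded on $L^p$ by interpolation with $L^\infty$.

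\section*{The Sharp Estimate for $C^{1+\eta}$ Fields}

We now assume the hypotheses of Theorem~\ref{t.main}. Replacing $\Lambda$ by $C\Lambda^2$, we may suppose that $\Lambda\ge\max(16,L)$ and $\omega(r)=\Lambda r^\eta$. Put
\begin{equation}\label{e.param}
J=\log\Lambda,\qquad r_0=\Lambda^{-2/\eta},\qquad Q=1-P_{w_0},
\end{equation}
where $w_0$ is the largest power of two with $\Lambda^3w_0^\eta\le r_0$. Then
\[
\omega(r_0)=\Lambda^{-1},\qquad w_0/r_0\le\Lambda^{-3},\qquad\#\mathcal L+\log(1/w_0)\lesssim J .
\]
These choices remain in force in Chapters 4 and 5.

\begin{proposition}\label{p.max}
For $\gamma>1$ and $2<p<\infty$,
\[
|\{\mathcal Mf>\lambda\}|\lesssim J\int\Psi_\gamma(|f|/\lambda),\qquad
\|\mathcal Mf\|_p\lesssim J^{1/p}\|f\|_p .
\]
\end{proposition}

\begin{proof}
Take $W(s)=\log^{-\gamma/2}(e+1/s)$. For $y,s>0$,
\[
y\lesssim s^{-1/2}+W(s)\Psi_\gamma(y)^{1/2},
\]
since $y>s^{-1/2}$ implies $\log(e+1/s)\le2\log(e+y)$. Apply this with $s=|D|$, and use \eqref{e.sub}. We obtain
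\[
A_\ell|f|\le C+CA_\ell^Wg,\qquad g=\Psi_\gamma(|f|)^{1/2}.
\]
After scaling $f$, the first claim therefore follows from
\begin{equation}\label{e.weakW}
\bigl\|\max_{\ell\in\mathcal L}A_\ell^Wg\bigr\|_{2,\infty}\lesssim J^{1/2}\|g\|_2 .
\end{equation}

For this $W$ we have $I_1\lesssim\sum_{n\ge1}n^{-\gamma}\lesssim1$, by \eqref{e.sub}. We also have $I_2(r_0)\lesssim1$, because $\omega(r)\le r^{\eta/2}$ for $r\le r_0$. Write $A_\ell^W=A_\ell'+A_\ell''$, by inserting the factors $\chi(\Lambda D)$ and $1-\chi(\Lambda D)$ into the kernel.

For $A_\ell'$ apply \eqref{e.schur1} with the weight $\min(W,W(2/\Lambda))$. The range $r_0<y<32$ contributes $\lesssim J\cdot J^{-\gamma}$ to $I_2(32)$. So $\|A_\ell'\|_{2\to2}\lesssim1$.

On the support of the kernel $m$ of $A_\ell''$ we have $|D|\ge1/\Lambda$ and $\ell|u'|\lesssim1+|D|$. Since $sW'(s)\lesssim1$, it follows that $\ell^2|\partial_tm|\lesssim\Lambda$. So \eqref{e.schur2}, with $r=r_0$, gives $\|A_\ell''Q\|_{2\to2}\lesssim1$.

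A square sum over $\ell$ now bounds the maxima of $|A_\ell'g|$ and $|A_\ell''Qg|$ as required in \eqref{e.weakW}.

It remains to treat $A_\ell''P_{w_0}g$. This is dominated by a sum, with weights $2^{-n}$, of averages of $g$ over parallelograms of length $\simeq\ell$ and height $2^nw_0$. Each of them lies in a rectangle of comparable area, pointing in one of $N\simeq1/w_0$ equally spaced directions. By Str\"omberg's theorem \cite{Str}, the maximal operator over all such rectangles has weak $L^2$ norm $\lesssim(\log N)^{1/2}$. This proves \eqref{e.weakW}.

For the second claim, note that $\mathcal M$ is bounded on $L^\infty$. The integral in the first claim can thus be restricted to $\{|f|>c\lambda\}$. Integrate against $\lambda^{p-1}d\lambda$.
\end{proof}

With \eqref{e.reduce} and Theorem~\ref{t.short}, this proves the assertions of Theorem~\ref{t.main} about $\MM_{v,\epsilon}$.

\section*{The Proof of Lemma~\ref{l.schur}}

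For \eqref{e.schur1}, let $\Sigma=P_w$, $w_1=w$ and $r=32$. For \eqref{e.schur2}, let $\Sigma=P_w-P_{w_0}$ with $w<w_0$, and $w_1=w_0$. We estimate $T_m\Sigma$, and then let $w\to0$.

In both cases the symbol of $\Sigma$ lies between $0$ and $1$. Its kernel $k$ has an even majorant $k^*$, decreasing on $[0,\infty)$, with
\[
\int k^*\lesssim1,\qquad\int_{|y|>R}k^*\lesssim w_1/R .
\]

Fix $a$ and suppress it. Regard $T_m\Sigma$ as a map from functions on the strip $|t|\le2\ell$ to functions of $b$. Since $\Sigma^2\le\Sigma$, its squared norm is at most the norm of the operator with the symmetric kernel
\[
G(b,b')=\int m(b,t)m(b',t)\,k(\delta+t\theta)\,dt,
\]
where $\delta=b-b'$ and $\theta=u(b)-u(b')$. By Schur's test, followed by integration in $a$,
\[
\|T_m\Sigma\|_{2\to2}^2\lesssim\ell\sup_{a,b}\int|G(b,b')|\,db' .
\]
We split the last integral, including the factor $\ell$, into three parts.

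Write $D=D(b,t)$. As $|t|\le4$,
\[
|\delta+t\theta-D\delta|\le4\omega(|\delta|)|\delta|,\qquad|D(b',t)-D|\le4\omega(|\delta|).
\]
Call the pair $(b,b')$ \emph{transverse} if $|\theta|\ge|\delta|/(4\ell)$. For every other pair, $|\delta+t\theta|\ge|\delta|/2$ throughout the strip.

\subsection*{The region $|\delta|\le r$, $|D|>8\omega(|\delta|)$}
Here the integrand is at most $\ell^{-2}W(2|D|)^2k^*(D\delta/2)$. Integrating first in $b'$, we get a contribution $\lesssim I_1$.

\subsection*{The region $|\delta|\le r$, $|D|\le8\omega(|\delta|)$}
Both factors $m$ are at most $\ell^{-1}W(12\omega(|\delta|))$. Also
\[
\int_{-2\ell}^{2\ell}|k(\delta+t\theta)|\,dt\lesssim\frac\ell{|\delta|}.
\]
Indeed, this integral is $\lesssim1/|\theta|$ for a transverse pair, and $\lesssim\ell k^*(\delta/2)$ otherwise. The contribution is $\lesssim I_2(r)$.

\subsection*{The region $|\delta|>r$}
The pairs that are not transverse contribute $\lesssim w_1/r$. A transverse pair has $|\delta|\le4\ell|\theta|\le32$. So there are none when $r=32$, and \eqref{e.schur1} follows.

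For \eqref{e.schur2}, the kernel $k$ has mean zero, and it has a primitive of $L^1$ norm $\lesssim w_0$. For a transverse pair, an integration by parts in $t$ gives
\[
|G(b,b')|\lesssim\frac{\|\partial_tm\|_\infty w_0}{\ell\theta^2}\lesssim\frac{\ell\|\partial_tm\|_\infty w_0}{\delta^2}.
\]
These pairs contribute $\lesssim\ell^2\|\partial_tm\|_\infty w_0/r$. The Lemma is proved.

\chapter[One Frequency Band]{The Hilbert Transform on One Frequency Band}

This chapter uses no regularity of the field. For dyadic $w$, put
\[
\Delta_w=P_w-P_{2w},\qquad\widetilde\Delta_w=P_{w/4}-P_{8w}.
\]
The symbol of $\Delta_w$ is supported in $1/2\le w|\xi_2|\le2$. That of $\widetilde\Delta_w$ equals one on $1/4\le w|\xi_2|\le4$. For a constant slope $\sigma$ and $0<h\le\infty$, let
\[
H_{\sigma,h}g(a,b)=\mathrm{p.v.}\int g(a+t,b+t\sigma)\,\chi(t/h)\,\frac{dt}t .
\]

\begin{theorem}[Lacey and Li \cite{LL1}]\label{t.LL}
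Let $\zeta$ be a Schwartz function with frequency support in $1\le|\xi|\le2$. The operator $f\mapsto\sup_\sigma|H_{\sigma,\infty}(\zeta*f)|$ maps $L^2$ to $L^{2,\infty}$, and $L^p$ to $L^p$ for $2<p<\infty$.
\end{theorem}

\section*{Truncations}

\begin{lemma}\label{l.trunc}
The function $\sup_{\sigma,h}|H_{\sigma,h}\Delta_wf|$ has weak $L^2$ norm $\lesssim\|\Delta_wf\|_2$. For $2<p<\infty$, its $L^p$ norm is $\lesssim\|\Delta_wf\|_p$.
\end{lemma}

\begin{proof}
By a dilation in $b$ we take $w=1$. Put $g=\Delta_1f$ and $H^*g=\sup_\sigma|H_{\sigma,\infty}g|$. The operator $H^*$ commutes with dilations in $a$. If $\widehat g$ has compact support, then such a dilation moves the support into $1/2\le|\xi|\le3$. Theorem~\ref{t.LL}, a finite partition of unity, and density now give the two bounds for $H^*g$.

Write $\chi(t)=\int\check\chi(z)e^{izt}dz$. There is a Schwartz function $c$ on $\R^2$ with
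\[
|\xi_2|\check\chi(\xi_2y)=\int c(y,z)e^{i\xi_2z}\,dz,\qquad\tfrac12\le|\xi_2|\le2 .
\]
For these $\xi_2$ we thus have $\chi(t/h)=\iint c(y,z)e^{i\xi_2(z+ty/h)}\,dy\,dz$. Hence
\[
H_{\sigma,h}g(a,b)=\iint c(y,z)\,H_{\sigma+y/h,\infty}\,g(a,b+z)\,dy\,dz .
\]
The supremum is bounded by an integrable average of translates of $H^*g$. This suffices, as $L^{2,\infty}$ is normable.
\end{proof}

\section*{A Strong $L^2$ Estimate}

\begin{lemma}\label{l.strong}
Uniformly in $w$,
\[
\Bigl\|\sup_\sigma\sup_{h_0\le h\le1}|(H_{\sigma,h}-H_{\sigma,h_0})\Delta_wf|\Bigr\|_2\lesssim J^{1/2}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Again take $w=1$, and write $S_{\sigma,h}=(H_{\sigma,h}-H_{\sigma,h_0})\Delta_1$. Partition the slopes into intervals $U$ of length $R=L^3$. Let $f_U$ be the Fourier restriction of $f$ to $\{-\xi_1/\xi_2\in3U\}$. Then $\sum_U\|f_U\|_2^2\lesssim\|f\|_2^2$.

We first dispose of $Y_U(\sigma,h)=S_{\sigma,h}(f-f_U)$, for $\sigma\in U$. The kernel $(\chi(t/h)-\chi(t/h_0))/t$ is supported in $|t|\le2$. Its derivatives of order at most two in $t$ and at most one in $h$ are $O(L^4)$. So for $i,j\in\{0,1\}$, the symbol of $\partial_\sigma^i\partial_h^jS_{\sigma,h}$ is $\lesssim L^4|\xi_1+\sigma\xi_2|^{-2}$.

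On the spectrum of $Y_U$ we have $|\xi_1+\sigma\xi_2|\ge R/2$. Apply the one dimensional Sobolev inequality in $\sigma$ and in $h$, and then Plancherel's theorem. This gives
\begin{align*}
\sum_U\bigl\|\sup_{\sigma\in U,\,h}|Y_U|\bigr\|_2^2
&\lesssim\sum_U\sum_{i,j}\int_{h_0}^1\int_U\|\partial_\sigma^i\partial_h^jY_U\|_2^2\,d\sigma\,dh\\
&\lesssim L^8R^{-3}\|f\|_2^2\le\|f\|_2^2 .
\end{align*}

It remains to show that $S_Ug=\sup_{\sigma\in U,\,h}|S_{\sigma,h}g|$ has $L^2$ norm $\lesssim J^{1/2}\|g\|_2$. By Lemma~\ref{l.trunc}, $S_U$ is of weak type $(2,2)$ with an absolute constant. Also, $S_Ug$ is dominated by the convolution of $|g|$ with a kernel whose integral is at most $B=CLR$.

Given $\lambda$, split $g$ at the heights $\lambda/(3B)$ and $B\lambda$. Use the $L^\infty$, weak $L^2$ and $L^1$ bounds on the three parts, in that order. We find
\[
|\{S_Ug>\lambda\}|\lesssim\frac1{\lambda^2}\int_{\lambda/(3B)<|g|\le B\lambda}|g|^2+\frac B\lambda\int_{|g|>B\lambda}|g| .
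\]
Integration against $\lambda\,d\lambda$ gives $\|S_Ug\|_2^2\lesssim(\log B)\|g\|_2^2\lesssim J\|g\|_2^2$.
\end{proof}

\chapter[Summing the Bands]{Summing the Frequency Bands}

\section*{The Proof of Theorem~\ref{t.main}}

In view of \eqref{e.reduce}, Proposition~\ref{p.max} and Theorem~\ref{t.short}, it remains to estimate $T_{K_0}$. Put
\[
h(x)=\frac1{\max(1,4|u'(x)|)},
\]
so that $h_0\le h(x)\le1$. Write $K_0=K_1+K_2$, where
\[
K_1(x,t)=\frac{\chi(t/h(x))-\chi(t/h_0)}t,\qquad K_2(x,t)=\frac{\chi(t)-\chi(t/h(x))}t .
\]
On the support of $K_1$ we have $1/2\le D\le3/2$. On that of $K_2$ we have $|tu'(x)|\ge1/4$. We treat in turn the three terms of
\[
T_{K_0}=T_{K_0}P_{w_0}+T_{K_2}Q+T_{K_1}Q .
\]

\subsection*{The low frequencies}
We have $P_{w_0}=P_1+\sum_{w_0\le w<1}\Delta_w$, and the sum has $\lesssim J$ terms.

In $T_{K_0}P_1f$, replace the slope $u(x)$ by $0$. This changes $P_1f(a+t,b+tu)$ by at most $2|t|\sup_{|y|\le4}|\partial_bP_1f(a+t,b+y)|$. The resulting error is dominated by the convolution of $|f|$ with a fixed integrable kernel. The main term is a truncated Hilbert transform in the variable $a$. So $T_{K_0}P_1$ is bounded on $L^p$ for $2\le p<\infty$.

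For the other terms use Lemma~\ref{l.trunc}, H\"older's inequality in $w$, and the bound $\sum_w\|\Delta_wf\|_p^p\lesssim\|f\|_p^p$, valid for $p\ge2$. We get
\begin{equation}\label{e.low}
\begin{aligned}
\|T_{K_0}P_{w_0}f\|_{2,\infty}&\lesssim J^{1/2}\|f\|_2,\\
\|T_{K_0}P_{w_0}f\|_p&\lesssim J^{1-1/p}\|f\|_p,\qquad2<p<\infty .
\end{aligned}
\end{equation}

\subsection*{The term $T_{K_2}Q$}
Decompose $K_2=\sum_{\ell\in\mathcal L}\rho(t/\ell)K_2$. Only those $\ell$ with $\ell|u'(x)|\ge1/8$ occur. For each $x$, a bounded number of them have $\ell|u'(x)|<8$. These contribute $\lesssim\mathcal M(Qf)(x)$.

The remaining kernels are
\[
m_{\ell,s}(x,t)=\rho(t/\ell)K_2(x,t)\,\mathbf 1_{s\le\ell|u'(x)|<2s},
\]
where $s$ is dyadic and $8\le s\le2\Lambda$. They satisfy $\ell|m_{\ell,s}|+\ell^2|\partial_tm_{\ell,s}|\lesssim1$, and $|D|\ge s/4$ on their support.

Apply \eqref{e.schur2} with $W=\mathbf 1_{[s/4,\infty)}$ and $r=r_0$. We have $I_1\lesssim1/s$, $I_2(r_0)=0$ and $w_0/r_0\lesssim1/s$. So $\|T_{m_{\ell,s}}Q\|_{2\to2}\lesssim s^{-1/2}$. The $L^\infty$ norm is $\lesssim1$, and hence the $L^p$ norm is $\lesssim s^{-1/p}$.

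For fixed $s$, the outputs for different $\ell$ have disjoint supports. Therefore
\begin{equation}\label{e.far}
\Bigl\|\sum_{s,\ell}T_{m_{\ell,s}}Qf\Bigr\|_p\lesssim\sum_s(J/s)^{1/p}\|f\|_p\lesssim J^{1/p}\|f\|_p,\qquad2\le p<\infty .
\end{equation}

\subsection*{The term $T_{K_1}Q$}
This operator nearly preserves each frequency band. The precise statement is proved in the next section.

\begin{lemma}\label{l.local}
For dyadic $w<w_0$,
\[
\|(1-\widetilde\Delta_w)T_{K_1}\Delta_w\|_{2\to2}\lesssim(w/w_0)^{\eta/2}.
\]
\end{lemma}

We have $Q=\sum_{w<w_0}\Delta_w$, and the bounds in the Lemma are summable. The symbols of the $\widetilde\Delta_w$ have bounded overlap. Apply Lemma~\ref{l.strong} to $\widetilde\Delta_wf$, with $\sigma=u(x)$ and $h=h(x)$. It gives
\begin{align*}
\Bigl\|\sum_{w<w_0}\widetilde\Delta_wT_{K_1}\Delta_wf\Bigr\|_2^2
&\lesssim\sum_w\|T_{K_1}\Delta_wf\|_2^2\\
&\lesssim J\sum_w\|\widetilde\Delta_wf\|_2^2\lesssim J\|f\|_2^2 .
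\end{align*}
So $T_{K_1}Q$ has $L^2$ norm $\lesssim J^{1/2}$. Its $L^\infty$ norm is $\lesssim\sup_x\int|K_1|\,dt\lesssim J$. By interpolation,
\begin{equation}\label{e.near}
\|T_{K_1}Qf\|_p\lesssim J^{1-1/p}\|f\|_p,\qquad2\le p<\infty .
\end{equation}

\subsection*{Conclusion}
The operator $Q$ is convolution with a measure of bounded mass, and $\Psi_\gamma$ is convex and doubling. Hence $\int\Psi_\gamma(|Qf|/\lambda)\lesssim\int\Psi_\gamma(|f|/\lambda)$. So Proposition~\ref{p.max} controls $\mathcal M(Qf)$ as well as $\mathcal Mf$.

Since $t^2\le\Psi_\gamma(t)$, the $L^2$ cases of \eqref{e.low}, \eqref{e.far} and \eqref{e.near} now give \eqref{e.main}. The cases $p>2$ give \eqref{e.Hp}. This proves Theorem~\ref{t.main}, subject to Lemma~\ref{l.local}.

\section*{The Proof of Lemma~\ref{l.local}}

We interpolate between $L^\infty$ and $L^1$. Fix $a$ and $|t|\le2$, and write
\[
\Phi(b)=b+tu(a,b),\qquad k(b)=K_1((a,b),t),\qquad F=\Delta_wf(a+t,\cdot).
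\]
We must estimate $(1-\widetilde\Delta_w)(k\cdot F\circ\Phi)$. From the definition of $h$,
\[
|k|\lesssim\Lambda,\qquad|k(b-y)-k(b)|\lesssim\Lambda|y|^\eta .
\]

Let $\phi$ be the kernel of $\widetilde\Delta_w$. For every $b$,
\[
k(b)F(\Phi(b))=\int\phi(y)\,k(b)F\bigl(\Phi(b)-\Phi'(b)y\bigr)\,dy .
\]
Indeed, if $k(b)\ne0$ then $1/2\le\Phi'(b)\le3/2$. The function $y\mapsto F(\Phi(b)-\Phi'(b)y)$ then has its spectrum where the symbol of $\widetilde\Delta_w$ equals one.

We also have $\|F'\|_\infty\lesssim w^{-1}\|f\|_\infty$, and
\[
|\Phi(b-y)-\Phi(b)+\Phi'(b)y|\lesssim\Lambda|y|^{1+\eta}.
\]
It follows that
\begin{align*}
\|(1-\widetilde\Delta_w)(k\cdot F\circ\Phi)\|_\infty
&\lesssim\|f\|_\infty\int|\phi(y)|\Bigl(\Lambda|y|^\eta+\frac{\Lambda^2|y|^{1+\eta}}w\Bigr)dy\\
&\lesssim\Lambda^2w^\eta\|f\|_\infty .
\end{align*}

For the $L^1$ bound, suppose that $k(b)\ne0$. Since $\omega(r_0)\le1/16$, the map $\Phi$ is strictly increasing on $[b-r_0,b+r_0]$. Also $|\Phi(b)-b|\le4$. So each value of $\Phi$ is taken $\lesssim1/r_0$ times on $\{k\ne0\}$. A change of variables gives
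\[
\|k\cdot F\circ\Phi\|_1\lesssim(\Lambda/r_0)\|F\|_1 .
\]

Now integrate in $t$. The operator in the Lemma has norm $\lesssim\Lambda^2w^\eta$ on $L^\infty$, and $\lesssim\Lambda/r_0$ on $L^1$. Its $L^2$ norm is therefore $\lesssim(\Lambda^3w^\eta/r_0)^{1/2}$. By the choice of $w_0$, this is at most $(w/w_0)^{\eta/2}$.

\section*{Application to Sobolev Vector Fields}

We prove Corollary~\ref{c.sobolev}. The point is that both operators, evaluated at $x$, depend on the field only through $v(x)$.

Multiply $v$ by a smooth cutoff equal to one near $\Omega$. This gives $V\in W^{1+\eta,1}(\R^2)$, so the function
\[
G(x)=|\nabla V(x)|+\int\frac{|\nabla V(x)-\nabla V(z)|}{|x-z|^{2+\eta}}\,dz
\]
is integrable. Let $Z_n$ be the set of Lebesgue points of $V$ at which $G\le2^n$. Its complement has measure $\lesssim2^{-n}$.

For $x\in Z_n$, put $\pi_x(z)=V(x)+\nabla V(x)(z-x)$. The mean of $|\nabla(V-\pi_x)|$ over the disc $B(x,r)$ is $\lesssim2^nr^\eta$. Apply Poincar\'e's inequality on the discs $B(x,2^{-j}r)$, and sum over $j\ge0$. This shows that the mean of $|V-\pi_x|$ over $B(x,r)$ is $\lesssim2^nr^{1+\eta}$. For $x,x'\in Z_n$ we compare the affine maps $\pi_x$ and $\pi_{x'}$ on $B(x,|x-x'|)$, and find
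\[
|V(x')-\pi_x(x')|+|x-x'|\,|\nabla V(x)-\nabla V(x')|\lesssim2^n|x-x'|^{1+\eta}.
\]
By Whitney's extension theorem \cite[Chapter VI]{St}, $V$ agrees on $Z_n$ with a map $V_n$ of $C^{1+\eta}$ norm $\lesssim2^n$.

Put $u_n=\Theta\circ V_n$ and $v_n=(1,u_n)/\sqrt{1+u_n^2}$. This unit field equals $v$ on $Z_n\cap X\cap\Omega$, and it has $\log\Lambda\lesssim n$. The three rotated versions of $X$ are treated in the same way. By \eqref{e.main}, the set in the Corollary has measure $\lesssim nI+2^{-n}$ for every $n\ge1$. Taking $n=\lceil\log_2(e+1/I)\rceil$ gives the bound $I\log(e+1/I)$, which implies the Corollary.

\backmatter

\end{document}
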